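\documentclass[pre,tighten]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\bc}{{\bf c}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}
\begin{document}
\title{Segregation instability of a freely cooling granular mixture below the mean free path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A freely cooling granular mixture becomes inhomogeneous when its size exceeds a critical length. Existing calculations of this length rest on the Navier-Stokes equations and attribute it to the shear mode. Here the stability problem is solved directly from the Boltzmann equation for a binary mixture of inelastic hard spheres in which a few large grains provide a finite part of the total cross section. We prove that, in the limit $n_1/n_2\to0$, only one mode can grow at wavelengths much shorter than the mean free path of the small grains. It is a concentration wave, and its dispersion relation is obtained exactly. The mode is unstable for every coefficient of restitution $\alpha_{12}<1$ once the mass ratio is large enough. The critical length is then proportional to $1/(\sigma_{12}^2\sqrt{n_1n_2})$, so that its ratio to the shear length tends to zero. For heavy grains that dominate the cross section, the critical length is found in closed form and concentration perturbations grow as $t^{3/4}$. No gradient expansion, Sonine approximation, or assumption of weak dissipation is used.
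\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

A gas of inelastic hard spheres left to itself loses energy in every collision. In a small container it stays uniform while its velocity distribution contracts self-similarly. This is the homogeneous cooling state (HCS). In a large container the HCS is unstable, and vortices and clusters appear \cite{GZ93}. The length that separates the two behaviors is one of the basic predictions of granular kinetic theory.

For a binary mixture, Garz\'o and Dufty \cite{GD03} linearized the Navier-Stokes equations that follow from the Chapman-Enskog method \cite{GD02} and found that the shear and heat modes grow at long wavelengths. The complete dispersion relations were given in Ref.\ \cite{GMD06}, where the only new feature with respect to a single gas was a stable mass diffusion mode. The critical length was later compared with simulations \cite{BR13} and extended to moderate densities \cite{MGH14,G15}. In these studies the shear mode is the first to become unstable, except possibly at very strong dissipation. Segregated domains have been seen in simulations of free cooling, in the clustered stage \cite{CM04}. All of these predictions of the critical length use a gradient expansion and truncated Sonine series. Rigorous results for one species include the existence of the HCS \cite{MM06} and, near the elastic limit, its stability and a fluid limit \cite{MM09,ALT20}. For mixtures they concern the Cauchy problem and Haff's law \cite{RT24,CHX26}.

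Our aim is to show that the composition of a mixture has an instability of its own, whose critical length can be smaller than the shear length by an arbitrarily large factor. We consider a few large grains (species 1) among many small ones (species 2), with
\begin{equation}
\epsilon^2\equiv\frac{n_1}{n_2}\to0,\qquad b\equiv\frac{n_2\sigma_2^2}{n_1\sigma_{12}^2}\le b_0 .
\label{1.1}
\end{equation}
Here $n_i$ are the mean densities, $\sigma_i$ the diameters, $\sigma_{ij}=(\sigma_i+\sigma_j)/2$, and $b_0$ is any fixed number. The mean free path of the small grains is then of order $\ell=1/(n_1\sigma_{12}^2)$. We prove that the only mode that can grow at a wave number $k/\ell$ with $k\gg1$ is a density wave of the large grains. Its amplitude is proportional to $t^s$, with
\begin{equation}
s=G-D\epsilon^2k^2+o(1),
\label{1.2}
\end{equation}
where $G$ and $D>0$ are determined by a linear integral equation. We also prove that $G>0$ for every $\alpha\equiv\alpha_{12}<1$ if the mass ratio $m_1/m_2$ is large enough. If the limit $\epsilon\to0$ is followed by $m_1/m_2\to\infty$ and $b\to0$, then $G\to3/4$ and the critical side of a periodic box is asymptotically
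\begin{equation}
L_c=\frac{1}{\sigma_{12}^2\sqrt{n_1n_2}}
\left[\frac{6\,(1-\alpha^2+2\alpha^2\ln\alpha)}{(1-\alpha)^3(1+\alpha)(1+2\alpha)}\right]^{1/2}.
\label{1.3}
\end{equation}
This length is of order $\epsilon\ell$, whereas the shear modes cannot grow until the box is of order $\ell$.

The mechanism is mutual shadowing. A large grain slows down the small ones that hit it, so a second large grain is struck less hard on the side facing the first. This is Le Sage's old model of gravity. The associated Jeans instability is known for dust in a radiation field, as ``mock gravity'' \cite{mock}, and for dusty plasmas \cite{BT01}. Forces of a different origin, due to hydrodynamic fluctuations, have been reported between intruders in driven granular fluids \cite{Casimir}. To our knowledge, the shadowing instability has not been identified before in the HCS, nor established from the Boltzmann equation.

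Section \ref{sec2} introduces the kinetic equations and Sec.\ \ref{sec3} describes the HCS. The coefficients $G$ and $D$ are defined in Sec.\ \ref{sec4}. The dispersion relation is proved in Sec.\ \ref{sec5} and evaluated for heavy grains in Sec.\ \ref{sec6}. The scope of the results is discussed in Sec.\ \ref{sec7}, and three appendices contain the supporting estimates.

\section{Boltzmann equation and scaled variables}
\label{sec2}

We consider smooth spheres in three dimensions, with masses $m_i$ and constant coefficients of restitution $0<\alpha_{ij}\le1$. Throughout, $\alpha=\alpha_{12}<1$ and $\epsilon\le1$. The distribution functions obey
\begin{equation}
(\partial_t+{\bf v}\cdot\nabla)f_i=\sum_j\sigma_{ij}^2\,Q_{ij}[f_i,f_j].
\label{2.1}
\end{equation}
We write $\langle f,\varphi\rangle$ for the velocity integral of $f\varphi$ and use plain letters for the moduli of vectors. The collision operator has the weak form
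\begin{equation}
\langle Q_{ij}[f,\tilde f],\varphi\rangle=\pi\int d\bc\int d\bw\,f(\bc)\tilde f(\bw)\,g\left[\overline{\varphi(\bc')}-\varphi(\bc)\right],
\label{2.2}
\end{equation}
where $\bg=\bc-\bw$, the bar is the uniform average over a unit vector $\bo$, and the velocities after the collision are
\begin{equation}
\bc'=\bc-\beta_{ij}(\bg-g\bo),\qquad \bw'=\bw+\beta_{ji}(\bg-g\bo),\qquad
\beta_{ij}=\frac{m_j(1+\alpha_{ij})}{2(m_i+m_j)}\in(0,1).
\label{2.3}
\end{equation}
The two terms of Eq.\ (\ref{2.2}) define the gain and loss parts, $Q_{ij}=Q_{ij}^+-Q_{ij}^-$. The velocity $\bc'$ is uniformly distributed on a sphere of radius $\beta_{ij}g$. Newton's formula
\begin{equation}
\overline{|\bU+r\bo|^{-1}}=1/\max(U,r)
\label{2.4}
\end{equation}
therefore gives, for any two probability distributions,
\begin{equation}
\langle Q_{ij}^+[f,\tilde f],c^{-1}\rangle\le\pi/\beta_{ij}.
\label{2.5}
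\end{equation}

In the HCS all speeds decay as $1/t$, for a suitable origin of time. We thus set
\[
f_i=n_i(t/\ell)^3\phi_i({\bf x},\bc,\tau),\qquad {\bf x}={\bf r}/\ell,\qquad \bc={\bf v}t/\ell,\qquad \tau=\ln t .
\]
With $\cD\phi=\partial_{\bc}\cdot(\bc\phi)$, Eq.\ (\ref{2.1}) becomes
\begin{equation}
\eta_i(\partial_\tau+\bc\cdot\nabla_{\bf x}+\cD)\phi_i=\sum_ja_{ij}Q_{ij}[\phi_i,\phi_j],
\label{2.6}
\end{equation}
\begin{equation}
\eta_1=\epsilon^2,\quad\eta_2=1,\quad a_{12}=a_{21}=1,\quad a_{22}=b,\quad a_{11}=\epsilon^2\sigma_1^2/\sigma_{12}^2\le4\epsilon^2 .
\label{2.7}
\end{equation}

We use the notation $\beta=\beta_{12}$, $[c]=1+c$, and $\|f\|_q=\langle|f|,[c]^q\rangle$. The norm of a pair is the sum of the two norms. The letters $C$ and $\kappa$ denote positive constants that may change from line to line. Unless stated otherwise, they may depend on the masses, on $\alpha_{ij}$, and on $b_0$, but not on $\epsilon$, $b$, or the wave number.

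\section{Homogeneous cooling state}
\label{sec3}

By an HCS we mean a pair $(F_1,F_2)$ of isotropic probability densities, with finite moments of all positive orders, such that
\begin{equation}
\eta_i\cD F_i=\sum_ja_{ij}Q_{ij}[F_i,F_j].
\label{3.1}
\end{equation}
Uniqueness is not needed, since everything below holds for each such pair. The moments of the small grains and the collision frequencies are
\[
M_q=\langle F_2,w^q\rangle,\qquad \nu_i(\bc)=\pi\sum_ja_{ij}\int d\bw\,gF_j(\bw).
\]

Three properties of the HCS are proved in Appendix \ref{appB}. First, an HCS exists for all values of the parameters. Second, each moment of positive order of $F_1$ and $F_2$ is bounded uniformly in $\epsilon\le1$ and $b\le b_0$, and
\begin{equation}
M_{-1}\le\pi\left(\beta_{21}^{-1}+b\,\beta_{22}^{-1}\right).
\label{3.2}
\end{equation}
Third, any sequence of such states with $\epsilon\to0$ has a subsequence that converges, in every norm $\|\cdot\|_q$, to a solution of
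\begin{equation}
Q_{12}[F_1,F_2]=0,\qquad \cD F_2=Q_{21}[F_2,F_1]+b\,Q_{22}[F_2,F_2],
\label{3.3}
\end{equation}
and $\kappa[c]\le\nu_i\le C[c]$ for small $\epsilon$. We call these limits {\em limiting states}.

According to Eq.\ (\ref{3.3}), the large grains adjust instantaneously to the small ones. They are not passive tracers, however. Although their mole fraction vanishes, they remain in the equation for $F_2$ and cause a finite part of the cooling.

\section{Transport coefficients}
\label{sec4}

The velocity of a large grain in the bath $F_2$ is a jump process with generator
\begin{equation}
A\varphi(\bc)=\pi\int d\bw\,F_2(\bw)\,g\left[\overline{\varphi(\bc')}-\varphi(\bc)\right]
\label{4.1}
\end{equation}
and jump rate $\nu(\bc)=\pi\int d\bw\,gF_2$. We call a function {\em dipolar} if it has the form $p(c)c_z/c$. As in the usual theory of diffusion limits \cite{DGP00}, we introduce the dipolar solution $\chi$ of
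\begin{equation}
A\chi=-c_z .
\label{4.2}
\end{equation}
By rotational symmetry, the relation
\begin{equation}
w_z\psi(w)=\pi\int d\bc\,F_1(\bc)\,g\left[\overline{\chi(\bc')}-\chi(\bc)\right]
\label{4.3}
\end{equation}
defines an isotropic function $\psi$. It will be seen below that $\langle h_2,w_z\psi\rangle$ is the drift velocity that a perturbation $h_2$ of the bath gives to the large grains. The coefficients in Eq.\ (\ref{1.2}) are
\begin{equation}
D=\langle F_1,c_z\chi\rangle,\qquad G=-\langle Q_{21}[F_2,F_1],\psi\rangle .
\label{4.4}
\end{equation}

Appendix \ref{appC} shows that Eq.\ (\ref{4.2}) has a unique dipolar solution of order $[c]^4$, that this solution is locally Lipschitz, and that
\begin{equation}
|\chi|+|\nabla\chi|\le C[c]^4,\qquad |\psi|+|w\,\partial_w\psi|\le C[w]^5 .
\label{4.5}
\end{equation}
It also shows that $\chi$ and $\psi$ converge pointwise, away from the origin, along any convergent sequence of states. Hence $D$ and $G$ are bounded, and they converge along such a sequence.

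In a limiting state $\langle F_1,A\chi^2\rangle=0$. Consequently,
\begin{equation}
2D=-2\langle F_1,\chi A\chi\rangle=\pi\int d\bc\int d\bw\,F_1F_2\,g\,\overline{[\chi(\bc')-\chi(\bc)]^2}>0,
\label{4.6}
\end{equation}
because $\chi$ is not constant and the jump kernel is positive (Appendix \ref{appA}). It follows that $\kappa\le D\le C$ for every HCS with small $\epsilon$.

\section{Linearized Boltzmann equation and stability}
\label{sec5}

We insert $\phi_i=F_i+h_i(\bc)e^{s\tau+\ii kx_z}$ into Eq.\ (\ref{2.6}) and keep the linear terms:
\begin{equation}
\eta_i(s+\ii kc_z+\cD)h_i=\sum_ja_{ij}\left(Q_{ij}[h_i,F_j]+Q_{ij}[F_i,h_j]\right)\equiv-\nu_ih_i+(Kh)_i .
\label{5.1}
\end{equation}
This is an eigenvalue problem $sh=\cL_kh$. The operator $\cL_k$ acts on pairs $h=(h_1,h_2)$ with the norm $\|h\|_6$, and its domain is given by $\|h\|_7+\|\cD h\|_6<\infty$. Let
\begin{equation}
s_*(k)=G-D\epsilon^2k^2 .
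\label{5.2}
\end{equation}

\medskip
\noindent{\bf Theorem.} {\em Fix the masses, the coefficients of restitution with $\alpha_{12}<1$, and $b_0$. For each $\delta\in(0,1)$ there are $\epsilon_0>0$ and $k_0$ such that the following holds for $\epsilon<\epsilon_0$, $b\le b_0$, $k\ge k_0$, and every HCS.}

{\em (i) Any eigenvalue of $\cL_k$ with ${\rm Re}\,s\ge0$ satisfies $|s-s_*(k)|<\delta$, and each of its eigenfunctions can be normalized so that $\|h-(F_1,0)\|_6<\delta$.}

{\em (ii) If $s_*(k)\le-\delta$, all perturbations of wave number $k$ decay exponentially in $\tau$.}

{\em (iii) If $s_*(k)\ge\delta$, there is exactly one eigenvalue with ${\rm Re}\,s\ge0$. It is real and positive, and its eigenspace has dimension one.}
\medskip

The proof is based on the inhomogeneous problem
\begin{equation}
(s-\cL_k)h=\lambda\,(F_1,0),\qquad {\rm Re}\,s\ge0,
\label{5.3}
\end{equation}
where $\lambda$ is a complex number. We first control the large velocities, then identify the limiting form of $h$, and finally calculate the flux of large grains.

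The large velocities are treated by a splitting of the kind used in Refs.\ \cite{MM09,GMM17}. Let $K_j(\bc)$ be the image under $K$ of a unit point mass of species $j$ at $\bc$. It is continuous in $\bc$ for the norm $\|\cdot\|_6$ (Appendix \ref{appA}). The operator $K_{<}h=K(h\,{\bf 1}_{c\le R})$ is therefore compact for every $R$.

Take the weights $H_i=\Lambda+(m_ic^2)^3$. A particle that hits one at rest shares its energy with it, so the mean sum of the cubed energies is reduced by a fixed factor. The term $Q_{ij}^-[F_i,\delta_{\bc}]$ contributes only $O(c)$, whereas $\nu_jH_j$ is of order $c^7$. Since the moments of $F_i$ are bounded, there are $\theta>0$, independent of $\Lambda$, and $R=R(\Lambda)$ such that
\begin{equation}
\sum_i\langle|K_j(\bc)_i|,H_i\rangle\le(1-2\theta)\,\nu_j(\bc)H_j(\bc)\qquad(c>R).
\label{5.4}
\end{equation}
We fix $\Lambda$ so large that $\bc\cdot\nabla H_i\le\theta\nu_iH_i$ everywhere. We then multiply Eq.\ (\ref{5.3}) by $\eta_iH_ih_i^*/|h_i|$, integrate, sum over $i$, and take the real part. The term $\ii kc_z$ drops out, and the result is
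\begin{equation}
\|h\|_7\le C\left(\|h\|_0+|\lambda|\right).
\label{5.5}
\end{equation}

The same calculation applies to the time evolution, in the norm $\sum_i\eta_i\langle|h_i|,H_i\rangle$. Along the evolution without $K$, the time integral of the norm of the term generated by $K-K_<$ is at most $(1-2\theta)/(1-\theta)<1$ times the initial norm. By the Miyadera-Voigt theorem \cite{EN00}, $\cL_k$ with $K_<$ removed generates a semigroup, and this semigroup decays exponentially by Eq.\ (\ref{5.4}). A compact perturbation does not change the essential growth bound \cite{EN00}. Thus $s-\cL_k$ is Fredholm of index zero for ${\rm Re}\,s\ge0$, and $e^{\tau\cL_k}$ decays exponentially if this half plane contains no eigenvalue. In particular, (ii) follows from (i).

If the theorem were false, it would fail along a sequence with $\epsilon\to0$ and $k\to\infty$. It is therefore enough to prove it along some subsequence of any such sequence. We pass to subsequences without comment, and we may assume that the HCS converges to a limiting state. No relation between $k$ and $\epsilon$ is imposed, and $s$ may vary along the sequence.

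Consider solutions of Eq.\ (\ref{5.3}) with $\|h\|_0+|\lambda|$ bounded. The operators $K$ converge in norm as maps from $\|\cdot\|_7$ to $\|\cdot\|_0$. Their limit is compact between these spaces, since it differs from $K_<$ by $O(R^{-6})$. By Eq.\ (\ref{5.5}) we may assume that $Kh$ converges in $L^1$. With $z=\epsilon^2s$ and $\xi=\epsilon^2k$, the two components of Eq.\ (\ref{5.3}) are
\begin{eqnarray}
(z+\ii\xi c_z+\epsilon^2\cD+\nu_1)h_1&=&(Kh)_1+\epsilon^2\lambda F_1,\label{5.6}\\
(s+\ii kc_z+\cD+\nu_2)h_2&=&(Kh)_2.\label{5.7}
\end{eqnarray}
Equations of this form are studied in Appendix \ref{appA}. Since $k\to\infty$, one has $h_2\to0$ in $L^1$. Likewise $h_1\to0$ if $|z|+\xi\to\infty$. Otherwise $z$, $\xi$, and $h_1$ converge, and their limits satisfy
\begin{equation}
(z+\ii\xi c_z+\nu)h_1=Q_{12}^+[h_1,F_2].
\label{5.8}
\end{equation}
Integrating the modulus gives $\langle|h_1|,|z+\ii\xi c_z+\nu|-\nu\rangle\le0$. Because ${\rm Re}\,z\ge0$, this forces $h_1=0$ unless $z=\xi=0$. In the latter case a real solution $u$ obeys $\|Q_{12}^+[u,F_2]\|_0=\|Q_{12}^+[|u|,F_2]\|_0$. The kernel is positive, so $u$ has a single sign. Applying this to the real and imaginary parts of $h_1-\langle h_1,1\rangle F_1$ shows that $h_1$ is a multiple of $F_1$. In all cases, after interpolation with Eq.\ (\ref{5.5}), there is a number $\rho$ such that
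\begin{equation}
\|h-\rho\,(F_1,0)\|_6\to0,\qquad\mbox{and}\quad\epsilon^2k\to0\quad\mbox{if }\rho\ne0 .
\label{5.9}
\end{equation}

The perturbation $h_2$ is small, but its effect on the density of large grains is multiplied by $k$ and has to be kept. This can be done with three exact moment equations. Integration of Eq.\ (\ref{5.6}) gives the continuity equation
\begin{equation}
s\langle h_1,1\rangle+\ii kJ=\lambda,\qquad J=\langle h_1,c_z\rangle .
\label{5.10}
\end{equation}
Next we test Eq.\ (\ref{5.6}) with $\chi$. By construction, $\langle Q_{12}[h_1,F_2],\chi\rangle=-J$ and $\langle Q_{12}[F_1,h_2],\chi\rangle=\langle h_2,w_z\psi\rangle$. Hence the constitutive equation for the flux is
\begin{equation}
J=\langle h_2,w_z\psi\rangle-\ii\epsilon^2k\langle h_1,c_z\chi\rangle+O\!\left(\epsilon^2(1+|s|)\right).
\label{5.11}
\end{equation}
Finally we test Eq.\ (\ref{5.7}) with $\psi$. Its streaming term is precisely the drift that appears in Eq.\ (\ref{5.11}):
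\begin{equation}
\ii k\langle h_2,w_z\psi\rangle=\langle Q_{21}[F_2,h_1],\psi\rangle+O\!\left((1+|s|)\|h_2\|_6\right).
\label{5.12}
\end{equation}
In both equations $\cD$ has been integrated by parts, and the remainders are bounded by means of Eq.\ (\ref{4.5}). By Eq.\ (\ref{5.9}), $\langle h_1,c_z\chi\rangle=D\rho+o(1)$ and $\langle Q_{21}[F_2,h_1],\psi\rangle=-G\rho+o(1)$. Whenever $\epsilon^2k\to0$, Eqs.\ (\ref{5.10})--(\ref{5.12}) combine into
\begin{equation}
\lambda=(s-G+D\epsilon^2k^2)\rho+o\!\left(1+|s|+\epsilon^2k^2\right).
\label{5.13}
\end{equation}

For an eigenfunction with $\|h\|_0=1$ we have $\lambda=0$ and $|\rho|=1$, so Eq.\ (\ref{5.13}) applies. Since ${\rm Re}\,s\ge0$,
\[
|s+D\epsilon^2k^2|\ge(|s|+D\epsilon^2k^2)/\sqrt2 .
\]
Equation (\ref{5.13}) then shows first that $s$ and $\epsilon k$ are bounded, and next that $s-s_*\to0$. Together with Eq.\ (\ref{5.9}), this proves (i). It also shows that $\langle h_1,1\rangle\ne0$ for every eigenfunction, so the eigenspaces have dimension one.

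It remains to show that the eigenvalue exists. If $s_*\ge\delta$, then $\epsilon k$ is bounded, $\epsilon^2k\to0$, and we may assume $s_*\to s_\infty$. Let $B$ be the disk $|s-s_\infty|\le\delta/2$ and let $\Pi h=\langle h_1,1\rangle(F_1,0)$. For $s\in B$ consider
\[
(s-\cL_k+\Pi)h=\lambda'(F_1,0),\qquad\|h\|_0+|\lambda'|=1 .
\]
This is Eq.\ (\ref{5.3}) with $\lambda=\lambda'-\langle h_1,1\rangle$. For any choice of $s\in B$ along the sequence, Eqs.\ (\ref{5.9}) and (\ref{5.13}) give
\[
\|h\|_0=|\rho|+o(1),\qquad\lambda'=(1+s-s_\infty)\rho+o(1).
\]
Hence $\lambda'$ stays away from zero. The operator $s-\cL_k+\Pi$ is then eventually injective for all $s\in B$, and it is invertible because its index is zero. The function $m(s)=\langle h_1,1\rangle/\lambda'$ is thus analytic and converges uniformly on $B$ to $1/(1+s-s_\infty)$. The eigenvalues of $\cL_k$ in $B$ are the roots of $m(s)=1$, and by Rouch\'e's theorem there is exactly one. There is no other eigenvalue with ${\rm Re}\,s\ge0$, since all of these tend to $s_\infty$. The symmetry $h(\bc)\to h^*(-\bc)$ maps $s$ to its complex conjugate, so the eigenvalue is real. This completes the proof.

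Suppose now that $G$ is bounded below by a positive constant as $\epsilon\to0$, which is shown in the next section for large mass ratios. In a periodic cube of side $L$ the smallest nonzero wave number is $2\pi\ell/L$. The condition $s_*=0$ defines
\begin{equation}
L_c=2\pi\epsilon\ell\sqrt{D/G}=\frac{2\pi\sqrt{D/G}}{\sigma_{12}^2\sqrt{n_1n_2}} .
\label{5.14}
\end{equation}
This threshold is asymptotically sharp. Fix $\delta'>0$ and let $\epsilon$ be small. If $L\le(1-\delta')L_c$, every Fourier component with $k\neq0$ decays, by (ii). If $L\ge(1+\delta')L_c$, a concentration wave grows, by (iii). Here one uses the smallest wave number or, if that is less than $k_0$, a multiple of it in $[k_0,2k_0]$.

A shear mode is odd in a transverse component of the velocity and has $\langle h_1,1\rangle=0$. By (i), it cannot grow when $L\le2\pi\ell/k_0$. Therefore the critical length $L_\perp$ of the shear instability satisfies
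\begin{equation}
L_c/L_\perp\le C\sqrt{n_1/n_2}\to0 .
\label{5.15}
\end{equation}

\section{Heavy grains}
\label{sec6}

We now evaluate $G$ and $D$ in the limiting states for large $m_1/m_2$, that is, for $\beta\to0$ and $\beta_{21}=(1+\alpha)/2-\beta$. This is the Brownian limit for the large grains \cite{BDS99}. In this section the constants do not depend on the mass ratio.

We first need moment bounds that are uniform in $\beta$. For $M_{-1}$ this is Eq.\ (\ref{3.2}), which also bounds the positive moments of $F_2$ from below. For $m_1\ge m_2$, the energy balance of Eq.\ (\ref{3.3}) and Jensen's inequality give
\[
2M_2\ge\frac{\pi}{4}(1-\alpha^2)\left(\langle F_1,c^2\rangle+M_2\right)^{3/2},
\]
so both second moments are bounded. For $q\ge3$ consider
\[
\Gamma=g\left[2^q\beta^{-1}\left(\overline{c'^q}-c^q\right)+\overline{w'^q}-w^q\right].
\]
This function is homogeneous of degree $q+1$. As $\beta\to0$ it converges, uniformly on $c^2+w^2=1$, to $g[-2^qq\,c^{q-2}\bc\cdot\bg+\overline{w'^q}-w^q]$. The limit is negative at $c=0$ because $\alpha<1$, and at $w=0$ because $w'\le2c$. Hence, for small $\beta$,
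\[
\Gamma\le-\kappa(c^{q+1}+w^{q+1})+C(cw)^{(q+1)/2}.
\]
We test the two equations (\ref{3.3}) with $2^q\beta^{-1}c^q$ and $w^q$, add them, and use Eq.\ (\ref{B1}) for $Q_{22}$. Since $(q+1)/2\le q-1$, induction on $q$ bounds each moment uniformly for small $\beta$. The estimates of Appendix \ref{appC} then hold with constants independent of $\beta$.

Because $\langle F_1,Ac^4\rangle=0$, Eq.\ (\ref{C2}) gives $\langle F_1,[c]c^4\rangle\le C\beta^2$. In terms of the friction function $\Omega(c)=\frac43M_1+O(c^2)$ of Eq.\ (\ref{C1}),
\[
Ac_z=-\pi\beta\,\Omega\,c_z,\qquad Ac^2=-2\pi\beta\,\Omega\,c^2+2\pi\beta^2\int d\bw\,F_2\,g^3 .
\]
The second identity and $\langle F_1,Ac^2\rangle=0$ yield
\begin{equation}
\langle F_1,c_z^2\rangle=\frac{\beta M_3}{4M_1}+O(\beta^{3/2}).
\label{6.1}
\end{equation}
Let $\gamma=4\pi\beta M_1/3$. The first identity yields
\[
|A(\chi-c_z/\gamma)|\le Cc^3\le C\beta^{3/2}(1+c^4/\beta^2),
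\]
and so, by Eq.\ (\ref{C4}),
\[
|\chi-c_z/\gamma|\le C\beta^{1/2}(1+c^4/\beta^2).
\]
We substitute this into Eqs.\ (\ref{4.3}) and (\ref{4.4}) and use $c'\le3c+2\beta w$. The result is
\begin{equation}
\psi=\frac{3w}{4M_1}+O\!\left(\beta^{1/2}\frac{[w]^5}{w}\right),\qquad
D=\frac{3M_3}{16\pi M_1^2}+O(\beta^{1/2}).
\label{6.2}
\end{equation}

The remainder in $\psi$ contributes $O(\beta^{1/2})$ to $G$, by Eqs.\ (\ref{2.5}) and (\ref{3.2}). Thus $G$ is proportional to the rate at which the small grains lose speed on the large ones. With an error of the same order we may put $c=0$ and $\beta_{21}=(1+\alpha)/2$ in this rate. Then $w'^2/w^2$ is uniformly distributed on $[\alpha^2,1]$, and the averages we need are
\begin{equation}
e_0\equiv-\overline{\ln\frac{w'}{w}}=\frac12+\frac{\alpha^2\ln\alpha}{1-\alpha^2},\quad
e_1\equiv1-\frac{\overline{w'}}{w}=\frac{(1-\alpha)(1+2\alpha)}{3(1+\alpha)},\quad
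e_2\equiv1-\frac{\overline{w'^2}}{w^2}=\frac{1-\alpha^2}{2}.
\label{6.3}
\end{equation}
Consequently,
\begin{equation}
G=\frac{3\pi e_1M_2}{4M_1}+O(\beta^{1/2}).
\label{6.4}
\end{equation}
Since $e_1>0$ and $M_2/M_1\ge1/M_{-1}$, $G$ has a positive lower bound over all limiting states once $m_1/m_2$ exceeds a value that depends only on $\alpha_{ij}$ and $b_0$. For each such mass ratio, the convergence established in Secs.\ \ref{sec3} and \ref{sec4} extends the bound to every HCS with small $\epsilon$. This proves the instability. Equation (\ref{5.14}) becomes, in the limit $\epsilon\to0$,
\begin{equation}
n_1n_2\sigma_{12}^4L_c^2=\frac{M_3}{e_1M_1M_2}+O(\beta^{1/2}).
\label{6.5}
\end{equation}

When in addition $b\to0$, the moments can be found without knowing $F_2$. Testing the second equation (\ref{3.3}) with $\ln w$, $w$, and $w^2$ gives
\begin{equation}
1=\pi e_0M_1+o(1),\qquad M_1=\pi e_1M_2+o(1),\qquad2M_2=\pi e_2M_3+o(1).
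\label{6.6}
\end{equation}
The singularity of the logarithm is harmless. Replacing $\ln w$ by $\ln\max(w,r)$ changes it by at most $r/w$, and so changes each term by $O(r)$. Substitution into Eqs.\ (\ref{6.2}), (\ref{6.4}), and (\ref{6.5}) leads to
\begin{equation}
G\to\frac34,\qquad D\to\frac{3e_0}{8\pi^2e_1e_2},\qquad n_1n_2\sigma_{12}^4L_c^2\to\frac{2e_0}{e_1e_2}.
\label{6.7}
\end{equation}
The last relation is Eq.\ (\ref{1.3}). In summary, in this limit a concentration wave of wavelength $L$, with $L_c<L\ll\ell$, grows as
\begin{equation}
\delta n_1\propto t^{s},\qquad s=\frac34\left(1-\frac{L_c^2}{L^2}\right).
\label{6.8}
\end{equation}
The coefficient of restitution enters the exponent only through $L_c$.

\section{Discussion}
\label{sec7}

We have determined the stability threshold of the HCS for the mixtures (\ref{1.1}) from the linearized Boltzmann equation, at arbitrary dissipation. The result confirms, for these mixtures, the expectation of Ref.\ \cite{GD03} that a small enough box suppresses the instability. It also shows that the shear criterion \cite{GMD06,BR13,MGH14,G15} is not general, since it can overestimate the largest stable box by an unbounded factor. The two instabilities differ in kind as well. A shear mode grows only relative to the decaying thermal speed, whereas Eq.\ (\ref{6.8}) describes the growth of a density.

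The length $L_c\sim\epsilon\ell$ is the geometric mean of the free paths $\epsilon^2\ell$ and $\ell$ of the two species. On this scale the large grains diffuse while the small ones fly almost freely. The Navier-Stokes equations contain a related feedback, through thermal diffusion and the dependence of the cooling rate on composition, but they do not apply at such wavelengths. Their local thermal and pressure diffusion terms are replaced in Eq.\ (\ref{5.11}) by a drift ${\bf V}$ which, by Eq.\ (\ref{5.12}), obeys the Gauss law $\nabla_{\bf x}\cdot{\bf V}=-G\,\delta n_1/n_1$. For heavy grains, Eq.\ (\ref{6.5}) coincides with the isothermal Jeans length of particles at the temperature given by Eq.\ (\ref{6.1}) that attract each other with the force
\[
\frac{\pi}{8}(1-\alpha)(1+2\alpha)\frac{p\,\sigma_{12}^4}{r^2},
\]
where $p$ is the pressure of the small grains. Since $\epsilon$ and $b$ do not change when both densities are lowered in proportion, all of this is compatible with an arbitrarily dilute gas.

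The results have several limitations. The limit $\epsilon\to0$ is taken at fixed mass ratio, so the large grains are light for their size, as hollow spheres would be. Grains of a common material are not covered, and for them the decoupling of a very heavy particle from a cooling bath \cite{SD01} would have to be taken into account. The theorem holds for all mass ratios, but the sign of $G$ has been established only for large ones, and the proof gives no numerical values for $\epsilon_0$ and $k_0$. Finally, the analysis is linear and concerns spatially inhomogeneous perturbations. Equations (\ref{5.10})--(\ref{5.12}) suggest that the nonlinear stage is governed by the Smoluchowski-Poisson (Keller-Segel) system, but we have not proved this.

\appendix

\section{Streaming and gain operators}
\label{appA}

Let ${\rm Re}\,z\ge0$, $\xi\ge0$, $0\le\eta\le1$, and let $\tilde\nu\ge\kappa$ be a Lipschitz function. Integration along rays shows that the only solution of
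\[
(z+\ii\xi c_z+\eta\cD+\tilde\nu)h=S,\qquad S\in L^1,
\]
among measures with finite mass and first moment is
\begin{equation}
h(\bc)=\int_0^\infty dy\,S(\bc e^{-\eta y})\exp\left\{-\int_0^ydy'\left[z+3\eta+\ii\xi c_ze^{-\eta y'}+\tilde\nu(\bc e^{-\eta y'})\right]\right\}.
\label{A1}
\end{equation}
The $L^1$ norm of the integrand is at most $e^{-\kappa y}\|S\|_0$, so $\|h\|_0\le\|S\|_0/\kappa$.

Consider a sequence in which $S$ converges in $L^1$ and $\tilde\nu$ converges locally uniformly. By the last bound, it is enough to study a fixed $S$ from a dense set. If $(z,\xi,\eta)$ converges, dominated convergence shows that $h$ tends in $L^1$ to the solution of the limiting equation. If instead $|z|+\xi\to\infty$, then $h\to0$ in $L^1$. To see this, let $(z,\xi)/(|z|+\xi)\to(z_0,\xi_0)$ along a subsequence. The set $z_0+\ii\xi_0c_z=0$ is a plane or is empty, so we may take $S$ smooth with compact support outside it. Then $u=S/(z+\ii\xi c_z)$ tends to zero together with its gradient. The difference $h-u$ solves the equation with the source $-(\eta\cD+\tilde\nu)u$, which also tends to zero.

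We need three properties of the gain operator. The first is that $Q_{ij}^+[f,\tilde f]\in L^1$ for isotropic probability measures with finite second moments. Moreover, it converges in $L^1$ if $f$ and $\tilde f$ converge weakly with bounded second moments. Indeed, $\bc'$ is uniform on the sphere with center $\bU=(1-\beta_{ij})\bc+\beta_{ij}\bw$ and radius $r=\beta_{ij}g$, so $c'^2$ is uniform between $(U-r)^2$ and $(U+r)^2$. After averaging over rotations, the contribution of the pair $(\bc,\bw)$ is an element of $L^1$ of norm $\pi g$. It depends continuously on $(\bc,\bw)$ outside the set $\{U=0,\ g\ne0\}$. This set has measure zero, because an isotropic measure has no atom away from the origin. Both assertions follow.

The second property is that, if $\|F\|_7<\infty$, then $Q_{ij}^+[\delta_{\bc},F]$ and $Q_{ji}^+[F,\delta_{\bc}]$ are functions that depend continuously on $\bc$ in the norm $\|\cdot\|_6$. At fixed $\bc$ and $\bo$, the maps $\bw\to\bc'$ and $\bw\to\bw'$ have the Jacobians
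\[
\beta_{ij}^3(1-\bo\cdot\bg/g),\qquad(1-\beta_{ji})^2(1-\beta_{ji}+\beta_{ji}\bo\cdot\bg/g).
\]
These vanish only on null sets, so both measures have densities. By Galilean invariance, a change of $\bc$ amounts to a translation of $F$ and of the result, and translations are continuous in weighted $L^1$ spaces. The remaining part of $K_j(\bc)$ is a combination of the functions $\pi gF_i$ and is clearly continuous.

The third property is that the kernel of $Q_{12}^+[\,\cdot\,,F_2]$ is positive almost everywhere. In terms of the collision normal ${\bf n}$, the jump $\bc'=\bc-2\beta u{\bf n}$, with $u>0$, occurs at the rate $uP(\bc\cdot{\bf n}-u)\,du\,d{\bf n}$. Here
\[
P(y)=\int_{w>|y|}d\bw\,\frac{F_2(\bw)}{2w}
\]
is the one-dimensional marginal of $F_2$. Equation (\ref{A1}) with $\eta=1$ and $z=\xi=0$ shows that $F_2$ has unbounded support, so $P>0$ everywhere.

\section{Existence and bounds for the cooling state}
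\label{appB}

We combine Povzner inequalities with a fixed point argument, following the strategy used for one species in Ref.\ \cite{MM06}. Povzner inequalities for mixtures are also given in Ref.\ \cite{RT24}. Let $Q_{ij}^N$ be the operator (\ref{2.2}) with the rate factor $g$ replaced by $g_N=\min(g,N)$, where $N\le\infty$. For integers $q\ge2$ put $Y_i=(m_ic^2)^{q/2}$ and
\[
\Delta_q=\overline{Y_i(\bc')+Y_j(\bw')}-Y_i(\bc)-Y_j(\bw).
\]

For $q=2$ one has $\Delta_2=-m_im_j(1-\alpha_{ij}^2)g^2/[2(m_i+m_j)]$, and $g_Ng^2\ge a(g^2-a^2)$ for any $0<a\le N$. For $q\ge3$ the function $\Delta_q$ is continuous and homogeneous of degree $q$. It is negative when exactly one velocity vanishes, because the energy is then shared and does not increase. Hence $\Delta_q\le-\kappa(c+w)^q$ and $g\ge\kappa(c+w)$ in conical neighborhoods of $c=0$ and $w=0$, while $cw\ge\kappa(c+w)^2$ outside them. For every $a>0$ and all large $N$ it follows that
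\begin{equation}
g_N\Delta_q\le-a\left[Y_i(\bc)+Y_j(\bw)\right]+C_a\left[1+(cw)^{(q+1)/2}\right].
\label{B1}
\end{equation}

For a pair of isotropic probability measures let $S_q=\sum_i\langle F_i,Y_i\rangle$ and $E_q=\sum_i\eta_i\langle F_i,Y_i\rangle\le S_q$. We use $a_{12}=a_{21}=1$, $\alpha_{12}<1$, and the fact that the mean of $g^2$ is the sum of the two second moments. For all large $N$ we obtain
\begin{equation}
\sum_{i,j}a_{ij}\langle Q_{ij}^N[F_i,F_j],Y_i\rangle\le-(q+2)S_q+C_q .
\label{B2}
\end{equation}
Here $C_2$ is independent of the pair, and for $q\ge3$ the constant $C_q$ depends on it only through an upper bound on $S_{q-1}$.

For an HCS and $N=\infty$, the left side of Eq.\ (\ref{B2}) equals $-qE_q$. Thus $S_q\le C_q/2$, and induction gives the uniform moment bounds. Equation (\ref{3.2}) follows by testing Eq.\ (\ref{3.1}) with $(w^2+r^2)^{-1/2}$, dropping the loss term, using Eq.\ (\ref{2.5}), and letting $r\to0$.

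To prove existence, fix $\epsilon$, take a small step $d$, and set $N=d^{-1/2}$. Consider the map that replaces $F_i$ by
\[
F_i+d\,\eta_i^{-1}\sum_ja_{ij}Q_{ij}^N[F_i,F_j]
\]
and then multiplies all velocities by $1+d$. For small $d$ it is a weakly continuous map of pairs of isotropic probability measures. By Eqs.\ (\ref{2.5}) and (\ref{B2}), the new values of $I_i=\langle F_i,c^{-1}\rangle$ and $E_q$ are at most
\[
\frac{I_i+d\,\eta_i^{-1}\sum_j\pi a_{ij}/\beta_{ij}}{1+d},\qquad(1-d)E_q+2d\,C_q .
\]
We can therefore choose successively constants $I,B_2,B_3,\ldots$, independent of $d$, with the following property. For each $q_0$ and all small $d$, the set
\[
\{I_1,I_2\le I,\quad E_q\le B_q\ \mbox{for}\ 2\le q\le q_0\}
\]
is nonempty and invariant. It is also convex and weakly compact, so it contains a fixed point by the Schauder-Tychonoff theorem. The fixed point satisfies
\[
\eta_i\,d^{-1}\left\langle F_i,\varphi(\bc/(1+d))-\varphi(\bc)\right\rangle=\sum_ja_{ij}\langle Q_{ij}^N[F_i,F_j],\varphi\rangle .
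\]
Letting $q_0\to\infty$ and $d\to0$ along a subsequence gives a measure solution of Eq.\ (\ref{3.1}) with all moments finite and $I_i\le I$. By isotropy,
\begin{equation}
\int d\bw\,gF_j\ge\max\left(c,\langle F_j,w\rangle\right),
\label{B3}
\end{equation}
so $\nu_i$ has a positive lower bound. The gain terms are in $L^1$ by Appendix \ref{appA}. Equation (\ref{A1}) then shows that the $F_i$ are densities.

Finally, let $\epsilon\to0$. A subsequence converges weakly, with all its moments, to a measure solution of Eq.\ (\ref{3.3}). The limit $F_2$ is not concentrated at the origin, by Eq.\ (\ref{3.2}). Neither is $F_1$, since $\langle Q_{12}[\delta_{\bf 0},F_2],c^2\rangle>0$. Equation (\ref{B3}) now gives $\nu_i\ge\kappa[c]$ uniformly for small $\epsilon$. By Appendix \ref{appA} the gain terms converge in $L^1$, and then so do the $F_i$. The moment bounds extend the convergence to every norm $\|\cdot\|_q$.

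\section{The integral equation for $\chi$}
\label{appC}

The constants in Eqs.\ (\ref{C1})--(\ref{C4}) depend on $F_2$ only through bounds on $M_{-1}$ and on finitely many positive moments. They are uniform as $\beta\to0$.

Define $\Omega$ by $\int d\bw\,F_2\,g\,\bg=\Omega(c)\,\bc$. The average of $g\bg$ over the direction of $\bw$ is $\bc$ multiplied by
\[
\frac{4w}{3}+\frac{4c^2}{15w}\quad(c\le w),\qquad c+\frac{2w^2}{3c}-\frac{w^4}{15c^3}\quad(c\ge w).
\]
This factor is at least $\max(c,w)$, and it differs from $4w/3$ by at most $2c^2/w$. Hence
\begin{equation}
\Omega\ge\kappa[c],\qquad\left|\Omega-\tfrac43M_1\right|\le2M_{-1}c^2 .
\label{C1}
\end{equation}
Expansion of $c'^4$ in powers of $\beta$ gives $Ac^4\le-4\pi\beta\Omega c^4+C\beta^2c^2[c]^3+C\beta^4[c]^5$. For small $\beta$, Young's inequality turns this into
\begin{equation}
Ac^4\le-\kappa\beta[c]c^4+C\beta^3 .
\label{C2}
\end{equation}
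For any other fixed $\beta\in(0,1)$, Eq.\ (\ref{C2}) holds with constants depending on $\beta$, because $c^{-5}Ac^4$ has a negative limit as $c\to\infty$.

The gain part of $A$ maps the dipolar function with profile $p$ to the one with profile $\pi\int d\bw\,F_2\,g\,\overline{p(c')\cos\vartheta}$, where $\vartheta$ is the angle between $\bc$ and $\bc'$. Equation (\ref{2.3}) gives
\[
\overline{1-|\cos\vartheta|}\ge\tfrac12\,\overline{\sin^2\vartheta}\ge\frac{\beta^2g^2}{3(c+2\beta g)^2}.
\]
By Eq.\ (\ref{2.4}), $\int d\bw\,F_2/g\le M_{-1}$, so $g\ge1/(2M_{-1})$ with probability at least $1/2$. For the weight $W=\Lambda+c^4/\beta^2$ we find
\begin{equation}
\pi\int d\bw\,F_2\,g\,\overline{W(c')|\cos\vartheta|}-\nu W
\le-\kappa\beta[c]\frac{c^4}{\beta^2}+C\beta-\frac{\kappa\Lambda\beta^2}{(c+\beta)^2}
\le-\kappa'\beta\nu W .
\label{C3}
\end{equation}
To obtain the last inequality, first choose $R$ so that the first term dominates $C\beta$ for $c\ge R\sqrt\beta$. Then choose $\Lambda\ge1$ so that the third term dominates it for $c\le R\sqrt\beta$.

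Thus the gain part of $A$, divided by $\nu$, is a contraction with constant $1-\kappa'\beta$ on dipolar functions with the norm $\sup|\varphi|/W$. For a dipolar source $S$ of finite norm, the equation $A\varphi=S$ has a unique solution in this space, and
\begin{equation}
\sup\frac{|\varphi|}{W}\le\frac{C}{\beta}\,\sup\frac{|S|}{W}.
\label{C4}
\end{equation}
At fixed $\beta$ this gives $|\chi|\le C[c]^4$. The contraction and the source $c_z/\nu$ depend continuously on $F_2$ in the norm $\|\cdot\|_5$. Therefore $\chi$ converges in the weighted supremum norm along a convergent sequence of states, and $\psi$ converges pointwise for $w\ne0$.

It remains to bound the derivatives, at fixed $\beta$. If $p$ is the profile of $\chi$, then
\[
u(\bU,r)\equiv r\,\overline{\chi(\bU+r\bo)}=\frac{U_z}{4U^3}\int_{|U-r|}^{U+r}dy\,p(y)\,(y^2+U^2-r^2).
\]
On the interval of integration $|y^2+U^2-r^2|\le2yU$, and the length of the interval is $2\min(U,r)$. Direct differentiation then bounds the first derivatives of $u$ by $C(1+r/U)\sup_{y\le U+r}|p(y)|$. Equation (\ref{4.2}) can be written as
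\[
\nu\chi=c_z+\frac{\pi}{\beta}\int d\bw\,F_2\,u\big((1-\beta)\bc+\beta\bw,\ \beta g\big).
\]
By Eq.\ (\ref{2.4}), the average of $1/U$ over the direction of $\bw$ is at most $1/(\beta w)$. Since $M_{-1}$ is bounded, the gradient of the right side is at most $C[c]^5$. As $\nu\ge\kappa[c]$ and $|\nabla\nu|\le\pi$, we obtain $|\nabla\chi|\le C[c]^4$. The right side of Eq.\ (\ref{4.3}) is then locally Lipschitz, with gradient at most $C[w]^5$, and it vanishes at $\bw={\bf 0}$. Restricting it to the $z$ axis and dividing by $w$ gives the second bound in Eq.\ (\ref{4.5}).

\end{document}
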